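\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large Contact singularities of arbitrary rank drop\\ in nonstandard slow-fast dynamical systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give defining equations for contact singularities of slow-fast vector fields $z'=h(z)+\eps G(z,\eps)$ at which the fast directions and the critical manifold are tangent along a subspace of any dimension. The equations of Lizarraga, Marangell and Wechselberger treat one-dimensional tangencies and presuppose a fast foliation. We replace the foliation by a finite linear system built from the Taylor coefficients of $h$. Our main result is that any one solution of full rank determines the contact order and, for every weighted homogeneous singularity, both the contact class and the versality of its slow unfolding. This includes all versally unfolded singularities with at most eight slow variables, and weighted homogeneity cannot be dropped. For one-dimensional tangencies the system is always solvable, and we obtain closed formulas which correct the earlier ones when there are several fast variables. For higher-dimensional tangencies we find an obstruction to solvability, and prove that it is the only one at generic umbilics.
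\end{abstract}

\section{Introduction}

The local study of a slow-fast system begins with the points where its critical manifold stops being normally hyperbolic. Suppose first that the system is in \emph{standard form},
\begin{equation}\label{eq:standard}
x'=\eps g(x,y,\eps),\qquad y'=f(x,y,\eps),\qquad x\in\R^k,\ y\in\R^m .
\end{equation}
At $\eps=0$ the slow variables $x$ are parameters, and the question belongs to singularity theory. One finds the contact class of $y\mapsto f(0,y,0)$ and asks whether $x$ unfolds it versally. Takens \cite{Tak} used this point of view to classify constrained equations. The dynamics for $\eps>0$ has since been analysed near folds \cite{KS}, cusps \cite{BKK} and hyperbolic umbilics \cite{JKS}, and Jeffrey and Pereira \cite{JP} have recently given explicit invariants for bifurcations of planar families, including umbilics. In all of these works the parameters are known in advance.

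A \emph{nonstandard} system
\begin{equation}\label{eq:nonstandard}
z'=h(z)+\eps G(z,\eps),\qquad z\in\R^n,\quad n=k+m,
\end{equation}
comes only with a $k$-dimensional manifold $S$ of zeros of $h$ \cite{Fen,Wec}. Normal hyperbolicity fails at \emph{contact points}, where the fast directions are tangent to $S$. Wechselberger \cite{Wec} gave defining equations for contact folds. Lizarraga, Marangell and Wechselberger \cite[Lemma 8]{LMW} stated equations for every contact order $c$. They assume a factorisation $h=Nf$ in which $Df\,N$ drops rank by one, with left and right nullvectors $l,r$ at the contact point. Their conditions for a versally unfolded contact of order $c$ are
\begin{equation}\label{eq:LMW}
l\,\nabla_{Nr}^jf=0\ \ (j\le c),\qquad l\,\nabla_{Nr}^{c+1}f\neq0,\qquad
\rank\big(l\,D\nabla_{Nr}^jf\big)_{0\le j<c}=c .
\end{equation}
Larger rank drops are left open in \cite{LMW}.

Two difficulties appear as soon as $m\geq2$. The first is visible in the layer problem
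\begin{equation}\label{eq:intro}
x_1'=x_2'=0,\qquad v'=x_1+x_2v+vw,\qquad w'=v^2-w .
\end{equation}
At the origin $Nr$ points along the $v$-axis, and $lf=x_1+x_2v+vw$ vanishes on that axis. Hence \eqref{eq:LMW} fails for every $c$. Yet eliminating $w$ from the equations of $S$ leaves $x_1+x_2v+v^3=0$, a generic cusp. The second difficulty is that the proof of \eqref{eq:LMW} starts from a local change of coordinates to the form \eqref{eq:standard}. Such a change need not exist, and two such changes can give different contact classes (Section \ref{sec:examples}).

We pursue two aims. The first is a test which applies to any rank drop and needs no foliation. We call a submersion $U:\R^n\to\R^k$ a \emph{slow chart of order $d$} if $DU\,Dh$ vanishes to order $d$ at the contact point after restriction to $S$. This is a finite linear condition on the Taylor coefficients of $U$, and true slow variables satisfy it when they exist. Our main result, Theorem \ref{thm:main}, says that for a weighted homogeneous singularity and an explicit $d$, \emph{every} slow chart of order $d$ gives the same contact class and the same answer to the question of versality. The contact order is independent of the chart even without homogeneity. The resulting defining equations are Corollary \ref{cor:test}.

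The second aim is to decide when slow charts exist. For rank drop one they always do, and Theorem \ref{thm:one} gives the corrected form of \eqref{eq:LMW} for all $c$ and $m$, with no hypothesis on the other eigenvalues. For larger rank drops a skew-symmetric tensor, which we call the torsion, obstructs them (Theorem \ref{thm:torsion}). At generic umbilics it is the only obstruction, to all orders (Theorem \ref{thm:umbilic}).

Several ingredients come from earlier work. The algebraic content of Theorem \ref{thm:main} is a statement about what Ishikawa calls the Jacobi module of a map germ. He observed that the recognition criteria for folds, cusps and beaks of plane maps depend only on this module \cite{Ish}. Iterated derivatives of a determinant along a null vector field, which we use for rank drop one, are the criteria of Saji, Umehara and Yamada for Morin maps and bundle homomorphisms \cite{SUY1,SUY2}; see also \cite{ST}, and \cite{SZ} for constrained systems. The case $m=1$ is treated in \cite{Lie} as well as in \cite{LMW}. Integration along an Euler field is the usual proof of the Poincar\'e lemma on weighted homogeneous spaces \cite{Rei}. Theorem \ref{thm:umbilic}(b) is a formal Frobenius theorem with singularities. Malgrange's theorem \cite{Mal} does not apply to it, because our one-forms become dependent along a hypersurface.

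Section \ref{sec:mtds} sets up the problem and introduces slow charts. The theorems are stated and proved in Section \ref{sec:contact}. Section \ref{sec:examples} applies them and shows that their hypotheses are needed, and Section \ref{sec:conclusion} lists what remains open. The standard facts (F1)--(F5) that we use are stated in the Appendix.

\section{Multiple-timescale systems without a fast foliation}\label{sec:mtds}

\subsection{The fast bundle and the contact set}

All objects are smooth germs at a point $z_0\in S$ unless we say otherwise.

\begin{assumption}\label{ass}
The vector field $h$ vanishes on a $k$-dimensional submanifold $S\subset\R^n$, where $1\le k<n$, and $Dh$ has rank $m=n-k$ along $S$.
\end{assumption}

This is our only standing assumption. For $z\in S$ we have $\ker Dh(z)=T_zS$. The spaces $E_z=\operatorname{im}Dh(z)$ form the \emph{fast bundle} $E$.

Fix a submersion $f:\R^n\to\R^m$ with $S=f^{-1}(0)$, and an $n\times m$ matrix function $N$ whose columns span $E_z$ for $z\in S$. A factorisation $h=Nf$ as in \cite{GW,LMW} provides such a pair. So does the choice of $m$ components of $h$ with independent differentials for $f$, and $m$ independent columns of $Dh$ for $N$. We never require $h=Nf$.

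\begin{definition}
The \emph{contact space} at $z\in S$ is $K_z=T_zS\cap E_z=N\ker(Df\,N)$. Its dimension $p=m-\rank(Df\,N)$ is the \emph{rank drop}. The set of points with rank drop $p$ is denoted by $F_p$.
\end{definition}

We write $\E$ for the ring of function germs on $(S,z_0)$ and $\m$ for its maximal ideal. The corresponding objects on $(\R^n,z_0)$ are $\E_n$ and $\m_n$. A matrix or differential form on $S$ is $O(d)$ if its coefficients lie in $\m^d$. We write $D_v$ for the derivative in the direction $v$.

\subsection{Slow charts}

\begin{definition}
Let $U:(\R^n,z_0)\to(\R^k,0)$ be a submersion. It is a \emph{fast foliation} if $DU\,h\equiv0$. It is a \emph{slow chart of order $d\ge1$} if $DU\,N=O(d)$ on $S$.
\end{definition}

A fast foliation exists exactly when \eqref{eq:nonstandard} can be put locally in standard form, with $x=U$. Differentiating $DU\,h=0$ gives $DU\,Dh=0$ on $S$, so a fast foliation is a slow chart of every order. This weaker identity is all that the reduced problem uses: if it holds, the reduced flow on $S$ satisfies $DU\,\dot z=DU\,G(z,0)$, as it does for \eqref{eq:standard}.

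A \emph{conormal frame} is a $k\times n$ matrix function $L$ on $S$ with $\ker L(z)=E_z$. Its restriction to $TS$ is an $\R^k$-valued one-form $\omega_L$ on $S$. Any two conormal frames differ by an invertible left factor.

\begin{lemma}\label{lem:chart}
A germ $\psi:(S,z_0)\to(\R^k,0)$ is the restriction of a slow chart of order $d$ if and only if $\omega_L=\dd\psi+O(d)$ for some conormal frame $L$. If $\omega_L=\dd\psi$, the chart can be chosen with $DU\,N=0$ on $S$. The restrictions $\phi,\psi$ of two slow charts of order $d$ satisfy
\begin{equation}\label{eq:compare}
\dd\psi=A\,\dd\phi+O(d),\qquad A(z_0)\text{ invertible}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a constant $n\times k$ matrix $Z$ such that $(N\ Z)$ is invertible. Given a slow chart $U$, define $L$ by $LN=0$ and $LZ=DU\,Z$. Since $\ker DU(z_0)=E_{z_0}$, this is a conormal frame, and $DU=L+O(d)$ on $S$.

Conversely, let $\pi$ be a smooth retraction onto $S$ and put $U(z)=\psi(\pi z)+L(\pi z)(z-\pi z)$. On $S$ we have $U=\psi$ and $DU=L+(\dd\psi-\omega_L)D\pi$. This proves the first two claims. The third follows by comparing the two frames.
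\end{proof}

\section{Contact between the critical manifold and the fast fibers}\label{sec:contact}

\subsection{Contact algebras and slow unfoldings}

Let $U$ be a slow chart. Complete $x=U$ to coordinates $(x,y)$ on $\R^n$. Montaldi's contact map between $S$ and the fiber $U^{-1}(0)$ is $y\mapsto f(0,y)$, and its class is determined by its local algebra (F2).

\begin{definition}
The \emph{contact ideal} $I_U\subset\E$ is generated by the components of $U|_S$. The \emph{contact algebra} is $Q_U=\E/I_U=\E_n/(U,f)$, and the \emph{contact order} is $\dim Q_U-1$. The chart is \emph{slow-generic} if $f(x,y)$ is an infinitesimally versal unfolding of $f(0,y)$ for contact equivalence. This means that the vectors $\partial_{x_i}f$ span $Q_U^m/D_yf\,Q_U^m$ over $\R$.
\end{definition}

\begin{lemma}\label{lem:versal}
Write $\psi=U|_S$, $I=I_U$ and $Q=Q_U$. The following are equivalent:
\begin{enumerate}[(i)]
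\item $U$ is slow-generic;
\item $(\R^k\times0)+D(U,f)\,Q^n=Q^n$;
\item $\R^k+D\psi\,\E^k+I\E^k=\E^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $Q^n/D(U,f)Q^n$ does not depend on the coordinates in which we differentiate. In the coordinates $(x,y)$, the map $(a,b)\mapsto b-D_xf\,a$ identifies it with $Q^m/D_yf\,Q^m$ and sends $(e_i,0)$ to $-\partial_{x_i}f$. In coordinates $(s,f)$, the map $(a,b)\mapsto a-D_fU\,b$ identifies it with $Q^k/D\psi\,Q^k$ and sends $(e_i,0)$ to $e_i$.
\end{proof}

\begin{definition}
A finite-dimensional algebra $Q$ is \emph{graded} if it admits a grading $Q=\bigoplus_{j\ge0}Q_j$ with $Q_0=\R$.
\end{definition}

Every finite weighted homogeneous germ has a graded local algebra. Examples are $\R[t]/(t^{c+1})$ and the algebras of finite homogeneous maps in any number of variables.

\begin{lemma}\label{lem:euler}
Suppose that $\E/I$ is graded. There is a vector field $X$ on $S$, with $X(z_0)=0$, such that each of the ideals $J=I$, $\m I$ and $I+\m^j$ $(j\ge1)$ satisfies
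\[
XJ\subset J,\qquad\text{and}\qquad g\in\m,\ Xg\in J\ \Longrightarrow\ g\in J .
\]
\end{lemma}

\begin{proof}
Lift a minimal set of homogeneous generators of $\m/I$ to functions on $S$, and complete them by elements of $I$ to coordinates $s_1,\dots,s_k$. Give the lifts the degrees of the generators as weights, and give the other coordinates weight one. The kernel of $\R[s]\to\E/I$ is then weighted homogeneous. It generates $I$, because $I$ contains a power of $\m$. So each $J$ is generated by weighted homogeneous polynomials and is preserved by the Euler field $X=\sum w_is_i\partial_{s_i}$. The space $\m/J$ is spanned by nonconstant monomials, which are eigenvectors of $X$ with positive eigenvalues. Hence $X$ is injective on it.
\end{proof}

\subsection{Computing the contact class}

\begin{theorem}\label{thm:main}
Let $U$ and $\tilde U$ be slow charts of order $d$ at a point $z_0$ of any rank drop, and suppose that $\m^d\subset I_U$.
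\begin{enumerate}[(a)]
\item The two charts have the same contact order.
\item If $Q_U$ is graded, then $I_{\tilde U}=I_U$, and $\tilde U$ is slow-generic if and only if $U$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\phi=U|_S$, $\psi=\tilde U|_S$ and $I=I_U$. After multiplying $\tilde U$ by a constant matrix, we may assume that $A=\Id+a$ in \eqref{eq:compare}, with $a(z_0)=0$. Then $g=\psi-\phi$ satisfies
\begin{equation}\label{eq:g}
\dd g_i=\sum_\nu a_{i\nu}\,\dd\phi_\nu+O(d).
\end{equation}
We prove (b) first, with $X$ as in Lemma \ref{lem:euler}.

\emph{The contact ideal.} Evaluate \eqref{eq:g} on $X$. Since $X\phi_\nu\in I$ and $\m^{d+1}\subset\m I$, we get $Xg_i\in\m I$. Hence $g_i\in\m I$, and the $\psi_i$ generate $I$ by (F1).

\emph{Constant vectors.} Put $M_\phi=D\phi\,\E^k+I\E^k$, and define $M_\psi$ in the same way. Since $\m^d\subset I$, we have $M_\psi=AM_\phi$. We claim that for $j\ge0$,
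\begin{equation}\label{eq:key}
w\in\R^k\cap(M_\phi+\m^j\E^k)\quad\Longrightarrow\quad aw\in(I+\m^{j+1})\E^k .
\end{equation}
Write $w_\nu=\zeta\phi_\nu+e_\nu$, where $\zeta$ is a vector field on $S$ and $e_\nu\in I+\m^j$. The exterior derivative of \eqref{eq:g} is $\sum_\nu\dd a_{i\nu}\wedge\dd\phi_\nu=O(d-1)$. Evaluating it on $(X,\zeta)$, and using $X(z_0)=0$, we find
\[
\sum_\nu(Xa_{i\nu})(w_\nu-e_\nu)-\sum_\nu(\zeta a_{i\nu})(X\phi_\nu)\in\m^d\subset I .
\]
The second sum lies in $I$, and $Xa_{i\nu}\in\m$. As $w$ is constant, it follows that $X((aw)_i)\in I+\m^{j+1}$. Lemma \ref{lem:euler} now gives \eqref{eq:key}.

\emph{Versality.} Suppose that $U$ is slow-generic, so that $\E^k=\R^k+M_\phi$. Let $b\in\m^j\E^k$, and write $A^{-1}b=w+b'$ with $w\in\R^k$ and $b'\in M_\phi$. Then $w$ satisfies the hypothesis of \eqref{eq:key}, so
\[
b=w+aw+Ab'\in\R^k+M_\psi+\m^{j+1}\E^k .
\]
Apply this for $j=0,\dots,d-1$. Since $\m^d\E^k\subset M_\psi$, we obtain $\E^k=\R^k+M_\psi$, and $\tilde U$ is slow-generic. The contact ideals are equal, so the converse follows by exchanging the two charts.

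\emph{Proof of (a).} Let $\mu=\dim Q_U$. In coordinates $s$ on $S$, replace $\phi$, $\psi$ and $a$ by their Taylor polynomials of degree $\max(d,\mu)$. This preserves \eqref{eq:g} and, by (F1), the ideal $I$. Regard the polynomials as maps on $\C^k$. Since $\m^d\subset I$, we have $|s|^d\le C|\phi(s)|$ near $0$.

We claim that $|g|<|\phi|$ on a punctured neighbourhood of $0$. Otherwise the curve selection lemma gives a nonconstant real-analytic arc $\gamma$, with $\gamma(0)=0$ and $|g\circ\gamma|\ge|\phi\circ\gamma|$ for $t\geq0$. Let $e$ be the order of $\phi\circ\gamma$ at $t=0$. Then $|\gamma|^d=O(t^e)$, and \eqref{eq:g} gives $(g\circ\gamma)'=O(t^e)$. Thus $g\circ\gamma=O(t^{e+1})$, a contradiction.

By (F3), the truncated $\psi$ generates an ideal of codimension $\mu$. This ideal contains $\m^\mu$, so by (F1) the original $\psi$ generates the same ideal.
\end{proof}

Let $Q$ be a graded algebra, and let $d$ be the least integer for which the $d$th power of its maximal ideal is zero. We say that $z_0$ has \emph{contact type $Q$} if $Q_U\cong Q$ for some slow chart of order $d$, and that $z_0$ is \emph{slow-generic} if this chart is. By Theorem \ref{thm:main} the same then holds for every slow chart of order $d$, and in particular for every fast foliation.

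\begin{corollary}[Defining equations]\label{cor:test}
With $Q$ and $d$ as above, $z_0$ has contact type $Q$ if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item The linear system
\[
DU\,N\equiv0\pmod{(f)+\m_n^d},
\]
for a polynomial map $U$ of degree at most $d$ with $U(z_0)=0$, has a solution with $\rank DU(z_0)=k$.
\item For one such solution, and then for all, $\E_n/\big((U,f)+\m_n^{d+1}\big)\cong Q$.
\end{enumerate}
In that case $z_0$ is slow-generic if and only if, for one such solution and then for all,
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item the linear map $\R^k\oplus Q_U^n\to Q_U^n$, $(w,b)\mapsto(w,0)+D(U,f)\,b$, has rank $n\dim Q$.
\end{enumerate}
These conditions depend only on the $d$-jet of $h$ at $z_0$.
\end{corollary}

\begin{proof}
The Taylor polynomial of degree $d$ of a slow chart of order $d$ is again such a chart, so (a) says that one exists. By (F1), condition (b) implies $\m^d\subset I_U$, and it is therefore equivalent to $Q_U\cong Q$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:versal}(ii). For the last statement, choose $f$ among the components of $h$ and $N$ among the columns of $Dh$.
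\end{proof}

For few slow variables, no hypothesis on the type is needed.

\begin{corollary}\label{cor:eight}
Let $k\le8$. If one slow chart of order $k+1$ at $z_0$ is slow-generic, then all of them are, and they have the same contact ideal.
\end{corollary}

\begin{proof}
Let $U$ be slow-generic, and write $\psi=U|_S$, $I=I_U$, $Q=Q_U$. By Lemma \ref{lem:versal}(iii) and (F5), $Q$ is graded. The cokernel of $D\psi$ on $Q^k$ has dimension at most $k$. The transpose $D\psi^T$ is the adjoint of $D\psi$ for the pairing in (F4), so its cokernel has the same dimension.

The map $g\mapsto\nabla g$ from $\m/I$ to $Q^k/D\psi^TQ^k$ is well defined. It is also injective: if $\dd g$ is a combination of the $\dd\psi_i$ modulo $I$, then $Xg\in I$, so $g\in I$ by Lemma \ref{lem:euler}. Hence $\dim Q\le k+1$ and $\m^{k+1}\subset I$. Theorem \ref{thm:main}(b) applies.
\end{proof}

\subsection{Rank drop one: contact points of arbitrary order}

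Let $z_0\in F_1$. Choose $j$ so that the $j$th column of $\adj(Df\,N)$ is nonzero at $z_0$. On a neighbourhood of $z_0$ in $\R^n$, define the function and the vector field
\[
\lambda=\det(Df\,N),\qquad \xi=N\adj(Df\,N)\,e_j .
\]

\begin{theorem}\label{thm:one}
At a point $z_0\in F_1$ there is a slow chart with $DU\,N=0$ on $S$. The point has contact type $\R[t]/(t^{c+1})$ if and only if
\begin{equation}\label{eq:order}
\lambda=\xi\lambda=\dots=\xi^{c-1}\lambda=0,\qquad \xi^c\lambda\neq0\qquad\text{at }z_0 .
\end{equation}
It is then slow-generic if and only if the $m$ rows of $Df$ and the $c-1$ rows $D(\xi^i\lambda)$, $0\le i\le c-2$, are linearly independent at $z_0$.
\end{theorem}

\begin{proof}
Choose a vector field $V$ with $Df\,V=e_j$, and put $\eta=\xi-\lambda V$. Since $Df\,\xi=\lambda e_j$, the field $\eta$ is tangent to $S$. The vector $\eta(z_0)$ spans $K_{z_0}$.

Let $J_i$ be the ideal generated by $\lambda,\dots,\eta^{i-1}\lambda$. Since $\eta J_i\subset J_{i+1}$ and $\xi\equiv\eta$ modulo $\lambda$, induction gives $\xi^i\lambda-\eta^i\lambda\in J_i$. So we may replace $\xi$ by $\eta$ in \eqref{eq:order} and, when \eqref{eq:order} holds, in the rank condition.

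Take coordinates $(s,t)\in\R^{k-1}\times\R$ on $S$ with $\eta=\partial_t$, and set
\[
\psi(s,t)=(s,\Lambda(s,t)),\qquad \Lambda(s,t)=\int_0^t\lambda(s,t')\,\dd t' .
\]
We have $V(z_0)\notin T_{z_0}S+E_{z_0}$. Otherwise $e_j$ would lie in the image of $Df\,N$ at $z_0$, and $\adj(Df\,N)e_j$ would vanish there. Hence $\partial_{s_1},\dots,\partial_{s_{k-1}},V$ form a basis of $\R^n/E_z$, and we can define a conormal frame by $L\partial_{s_i}=\partial_{s_i}\psi$ and $LV=-e_k$. As $L\xi=0$, we get $L\partial_t=\lambda e_k=\partial_t\psi$. Thus $\omega_L=\dd\psi$, and Lemma \ref{lem:chart} provides the chart $U$.

Its contact ideal is $I=(s,\Lambda(0,t))$. This equals $(s,t^{c+1})$ exactly when \eqref{eq:order} holds. By Theorem \ref{thm:main}, this proves the statement about the type.

In that case $\E^k/(D\psi\,\E^k+I\E^k)\cong\R[t]/(t^c)$, and the image of $\R^k$ is spanned by $1$ and the functions $\partial_{s_\nu}\Lambda(0,t)$. These span the quotient if and only if the matrix $(\partial_{s_\nu}\partial_t^i\lambda(0))$, $0\le i\le c-2$, has rank $c-1$. Since $\partial_t^{i+1}\lambda(0)=0$ for these $i$, this says that the $D(\eta^i\lambda)$ are independent on $T_{z_0}S=\ker Df(z_0)$.
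\end{proof}

\begin{remark}
We have $\xi^{i+1}f=(\xi^i\lambda)e_j$. For $m=1$ we have $\xi=N$, and Theorem \ref{thm:one} reduces to \eqref{eq:LMW}. For $c=1$, Jacobi's formula for $D\lambda$ recovers the fold condition of \cite{Wec,LMW}. For $m\ge2$ and $c\ge2$, two changes to \eqref{eq:LMW} are needed. The nullvector $r$ must vary with $z$ as a column of the adjugate, and the rank condition must involve all rows of $Df$. The examples in \cite{LMW} have $m=1$ and are not affected.
\end{remark}

\begin{remark}
In \cite{LMW}, contact is measured along a fiber in a center manifold. Our notion agrees with this one. Suppose that $0$ is an eigenvalue of $Dh(z_0)$ of algebraic multiplicity $k+1$, and that no other eigenvalue is imaginary. A center manifold $W$ of high finite smoothness contains $S$ as a hypersurface $\{\tilde f=0\}$, and $h|_W=\tilde f\tilde N$ with $\tilde N(z_0)\neq0$. Let $u:W\to\R^k$ be a submersion which is constant on the orbits of $\tilde N$.

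Along $S$ we have $\R^n=TW\oplus E^h$ and $E=\R\tilde N\oplus E^h$, where $E^h$ is the hyperbolic spectral subspace. Extending $Du$ by zero on $E^h$ gives a conormal frame with $\omega_L=\dd(u|_S)$. Apply Lemma \ref{lem:chart} and Theorem \ref{thm:main} to Taylor polynomials, and Lemma \ref{lem:versal} inside $W$. The conditions of Theorem \ref{thm:one} then say exactly that $\tilde f$ vanishes to order $c+1$ along the fiber through $z_0$ and is versally unfolded by $u$.
\end{remark}

\subsection{Larger rank drops: the torsion}

\begin{definition}
The \emph{torsion} at $z\in S$ is the skew-symmetric bilinear map $\tau_z:K_z\times K_z\to\R^n/E_z$ given by
\[
\tau_z(\kappa_1,\kappa_2)=(D_{\kappa_1}N)r_2-(D_{\kappa_2}N)r_1\pmod{E_z},\qquad \kappa_i=N(z)r_i .
\]
\end{definition}

This is the Lie bracket $[Nr_1,Nr_2]$ modulo $E_z$, and it vanishes if $p\le1$. Differentiating $LN=0$ along $S$ shows that every conormal frame satisfies
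\begin{equation}\label{eq:domega}
\dd\omega_L(\kappa_1,\kappa_2)=(D_{\kappa_1}L)\kappa_2-(D_{\kappa_2}L)\kappa_1=-L\,\tau_z(\kappa_1,\kappa_2).
\end{equation}
Hence $\tau$ depends neither on $N$ nor on the coordinates.

\begin{theorem}\label{thm:torsion}
A slow chart of order two exists at $z_0$ if and only if $\tau_{z_0}=0$. If $\tau_{z_0}\ne0$, there is no fast foliation near $z_0$, even of class $C^1$.
\end{theorem}

\begin{proof}
If $\omega_L=\dd\psi+O(2)$, then $\dd\omega_L$ vanishes at $z_0$, and so does $\tau$ by \eqref{eq:domega}.

Conversely, suppose that $\tau_{z_0}=0$, and let $L_0$ be a $k\times n$ matrix with kernel $E_{z_0}$. The bilinear map $(v,Nr)\mapsto-L_0(D_vN)r$ on $T_{z_0}S\times E_{z_0}$ is symmetric on $K_{z_0}\times K_{z_0}$. It therefore extends to a symmetric bilinear map $B$ on $\R^n$, as one sees by completing a basis of $K_{z_0}$ to bases of $T_{z_0}S$ and $E_{z_0}$. The map $U=L_0(z-z_0)+\frac12B(z-z_0,z-z_0)$ is a slow chart of order two.

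Finally, let $U$ be a $C^1$ submersion with $DU\,h=0$. For $z\in S$, divide $DU(z+tv)h(z+tv)=0$ by $t$ and let $t\to0$. This gives $DU\,Dh=0$ on $S$, so $DU=AL$ there, with $A$ continuous and invertible.

Take independent $\kappa_1,\kappa_2\in K_{z_0}$ and a parametrised surface in $S$ with these tangent vectors at $z_0$. Let $\mathcal D_\rho$ be its coordinate disc of radius $\rho$. The pullback of $\omega_L$ vanishes at the center, so it is of size $O(\rho)$ on $\partial\mathcal D_\rho$. By Stokes' theorem,
\[
0=\int_{\partial\mathcal D_\rho}\dd U=A(z_0)\int_{\partial\mathcal D_\rho}\omega_L+o(\rho^2)
=\pi\rho^2A(z_0)\,\dd\omega_L(\kappa_1,\kappa_2)+o(\rho^2).
\]
Hence $\tau_{z_0}=0$.
\end{proof}

\subsection{Contact umbilics}

Let $z_0\in F_2$. Let the rows of the $2\times m$ matrix $l$ and the columns of the $m\times2$ matrix $r$ be bases of the left and right nullspaces of $Df\,N$ at $z_0$. Define
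\[
\beta:T_{z_0}S\to\R^{2\times2},\qquad \beta(v)=l\,D_v(Df\,N)\,r .
\]
Let $\Delta$ be the discriminant of the binary quadratic form $t\mapsto\det\beta(Nrt)$, positive when the form is indefinite. If $\beta$ is onto, then $F_2$ is a submanifold of codimension four in $S$ with tangent space $\ker\beta$. Indeed, $F_2$ is the zero set of a $2\times2$ Schur complement of $Df\,N$, whose derivative is $\beta$ up to invertible factors.

\begin{theorem}\label{thm:umbilic}
Let $z_0\in F_2$, with $\tau_{z_0}=0$ and $\Delta\ne0$.
\begin{enumerate}[(a)]
\item Every slow chart of order at least two has contact algebra $\R[t_1,t_2]/(t_1^2,t_2^2)$ if $\Delta>0$ (hyperbolic umbilic), and $\R[t_1,t_2]/(t_1^2-t_2^2,t_1t_2)$ if $\Delta<0$ (elliptic umbilic). It is slow-generic if and only if $\beta$ is onto.
\item Suppose that $\beta$ is onto, and let $d\ge2$. A slow chart of order $d$ exists if and only if $\tau_z=O(|z-z_0|^{d-1})$ for $z\in F_2$. In particular, if $k=4$, slow charts of all orders exist.
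\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be a slow chart of order at least two. The kernel of $D(U|_S)$ at $z_0$ is $K_{z_0}$. After a linear change of $U$, there are therefore coordinates $(u,t)\in\R^{k-2}\times\R^2$ on $S$ in which
\begin{equation}\label{eq:ug}
\psi=U|_S=(u,g(u,t)),\qquad g=(g_1,g_2),\quad g_i\in\m^2 .
\end{equation}

\emph{Identifying $\beta$.} Extend $\kappa\in K_{z_0}$ to a section $\kappa^E$ of $E$ and a section $\kappa^S$ of $TS$. For $v\in T_{z_0}S$ put $b=D_v(\kappa^E-\kappa^S)$. Since $Df\,\kappa^S=0$ and $DU\,\kappa^E=O(2)$, at $z_0$ we have
\[
D_v(Df\,\kappa^E)=Df\,b,\qquad D_v(D\psi\,\kappa^S)=-DU\,b .
\]
Both $l\,Df(z_0)$ and the last two rows of $DU(z_0)$ have kernel $T_{z_0}S+E_{z_0}$. Take $\kappa^E$ to be a constant combination of the columns of $Nr$, and $\kappa^S$ a constant combination of $\partial_{t_1},\partial_{t_2}$. It follows that $\beta(v)=D_v(D_tg)(0)$, up to constant invertible matrices on both sides.

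\emph{Proof of (a).} Let $q$ be the quadratic part of $g(0,t)$. Then $\Delta$ is a positive multiple of the discriminant of $\det Dq$. By the classification of pencils of binary quadratic forms, linear changes in source and target bring $q$ to $(t_1^2,t_2^2)$ if $\Delta>0$, and to $(t_1^2-t_2^2,t_1t_2)$ if $\Delta<0$. In both cases $(q)$ contains all cubic monomials. By (F1), $g(0,t)$ generates the ideal $(q)$.

In $Q=Q_U$ the square of the maximal ideal is spanned by $\det D_tg$. By Cramer's rule, $D_tg\,Q^2$ therefore contains all vectors of degree two. So $Q^2/D_tg\,Q^2$ is the space of affine maps $\R^2\to\R^2$ modulo the span of $\partial_{t_1}q$ and $\partial_{t_2}q$. Condition (iii) of Lemma \ref{lem:versal} asks that the constants and the $\partial_{u_i}g(0,t)$ span this quotient. Equivalently, the linear parts of the $\partial_{u_i}g(0,t)$ and $\partial_{t_j}g(0,t)$ span all linear maps. This says that $\beta$ is onto.

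\emph{A bracket identity.} Now assume that $\beta$ is onto. Let $\bar g_i$ be the quadratic part of $g_i$, let $\mathcal P$ be the ring of polynomials in $(u,t)$, and put $\{a,b\}=\partial_{t_1}a\,\partial_{t_2}b-\partial_{t_2}a\,\partial_{t_1}b$. Let $\mathfrak a$ be the ideal generated by the four independent linear forms $\partial_{t_j}\bar g_i$. It is the ideal of $\ker\beta$. We claim that
\begin{equation}\label{eq:bracket}
\mathfrak a\subset\mathcal R:=\{\mathcal P,\bar g_1\}+\{\mathcal P,\bar g_2\}.
\end{equation}

It suffices to check this over $\C$. We may change $\bar g$ and $u$ linearly, substitute $t\mapsto Bt+B'u$ with $B$ invertible, and discard terms of $\bar g$ that depend only on $u$. Completing squares, we may thus assume that
\[
\bar g_1=\tfrac12t_1^2+u_1t_2,\qquad \bar g_2=\tfrac12t_2^2+u_2t_1,\qquad\mathfrak a=(t_1,t_2,u_1,u_2).
\]
The set $\mathcal G=\{b:\{\mathcal P,b\}\subset\mathcal R\}$ is a Lie algebra, by the Jacobi identity. It contains $\bar g_1$, $\bar g_2$ and all polynomials in $u$. We compute
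\[
\{\bar g_1,\bar g_2\}=t_1t_2-u_1u_2,\qquad\{\bar g_1,t_1t_2\}=t_1^2-u_1t_2,\qquad\{\bar g_2,t_1t_2\}=u_2t_1-t_2^2 .
\]
Hence $\mathcal G$ contains $t_1^2$, $t_2^2$, $u_1t_2$ and $u_2t_1$. The brackets of $\mathcal P$ with these four elements are $t_1\mathcal P$, $t_2\mathcal P$, $u_1\mathcal P$ and $u_2\mathcal P$. This proves \eqref{eq:bracket}.

\emph{Proof of (b).} If $\omega_L=\dd\psi+O(d)$, then $\dd\omega_L=O(d-1)$, and \eqref{eq:domega} gives the bound on $\tau$.

Conversely, assume the bound. A chart of order two exists by Theorem \ref{thm:torsion}. Suppose that $2\le e<d$ and
\[
\omega_L=\dd\psi+\theta,\qquad\theta=O(e),
\]
with $\psi$ as in \eqref{eq:ug}. We construct a chart of order $e+1$.

Let $\bar\theta_i$ be the part of the component $\theta_i$ with coefficients of degree $e$. Let $b_i$ be the coefficient of $\dd t_1\wedge\dd t_2$ in $\dd\bar\theta_i$. It is homogeneous of degree $e-1\ge1$. For $z\in F_2$, choose a smooth basis $\kappa_1,\kappa_2$ of $K_z$ equal to $\partial_{t_1},\partial_{t_2}$ at $z_0$. Then
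\[
\dd\theta_i(\kappa_1,\kappa_2)=b_i(z)+O(|z-z_0|^e).
\]
The left side is $O(|z-z_0|^e)$ by \eqref{eq:domega} and the bound on $\tau$. So $b_i$ vanishes on $T_{z_0}F_2=\ker\beta$, that is, $b_i\in\mathfrak a$.

By \eqref{eq:bracket}, $b_i=\sum_j\{a_{ij},\bar g_j\}$ with $a_{ij}$ homogeneous of degree $e-1$. The form $\bar\theta_i-\sum_ja_{ij}\,\dd\bar g_j$ is then closed on each plane $u=\text{const}$. Integrating in $t$, we write it as $\dd\chi_i+\sum_\nu c_{i\nu}\,\dd u_\nu$, with $\chi_i$ of degree $e+1$ and $c_{i\nu}$ of degree $e$. Altogether,
\[
\theta=\dd\chi+a\,\dd\psi+O(e+1)
\]
for a matrix $a$ with $a(z_0)=0$. Therefore $(\Id-a)\omega_L=\dd(\psi+\chi)+O(e+1)$. Since $(\Id-a)L$ is a conormal frame, Lemma \ref{lem:chart} completes the induction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A cusp with two fast variables}

We add two constants to \eqref{eq:intro}:
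\[
x_1'=x_2'=0,\qquad v'=x_1+\alpha x_2v+vw+\gamma v^3,\qquad w'=v^2-w .
\]
Take $N=(\partial_v,\partial_w)$, and let $f$ consist of the last two right-hand sides. Then
\[
\lambda=-\alpha x_2-w-(3\gamma+2)v^2,\qquad \xi=-\partial_v-2v\,\partial_w,\qquad\xi\lambda=6(\gamma+1)v .
\]
At the origin $Df$ has rows $\dd x_1$ and $-\dd w$, and $D\lambda=-\alpha\,\dd x_2-\dd w$. By Theorem \ref{thm:one}, the origin is a slow-generic cusp exactly when $\gamma\ne-1$ and $\alpha\neq0$. Eliminating $w$ gives $x_1+\alpha x_2v+(\gamma+1)v^3=0$, which confirms this.

The conditions \eqref{eq:LMW} instead give $\gamma\ne0$, with no restriction on $\alpha$. They miss the cusp at $\gamma=0$, and they report false ones at $\gamma=-1$ and at $\alpha=0$. The term missing from the cubic coefficient is the familiar center manifold contribution \cite{Kuz}.

\subsection{Umbilics with and without torsion}\label{sec:twisted}

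On $\R^4\times\R^2$, let $f=(x_1+x_3y_2+y_1^2,\ x_2+x_4y_1+y_2^2)$ and consider
\begin{equation}\label{eq:twisted}
x'=(y_1f_2-y_2f_1)\,\sigma+\delta|f|^2e_1,\qquad y'=f,
\end{equation}
where $\sigma=(\sigma_1,\sigma_2,0,0)$ and $\delta$ are constants. We may take $N=(\partial_{y_1}-y_2\sigma,\ \partial_{y_2}+y_1\sigma)$. Then
\[
Df\,N=\begin{pmatrix}2y_1-\sigma_1y_2&x_3+\sigma_1y_1\\ x_4-\sigma_2y_2&2y_2+\sigma_2y_1\end{pmatrix},\qquad
\tau_0(\partial_{y_1},\partial_{y_2})=2\sigma,\qquad\Delta=16(1+\sigma_1\sigma_2).
\]
The map $\beta$ is onto if $\sigma_1\sigma_2\neq-4$.

\medskip\noindent\textbf{Zero torsion.} If $\sigma=0$, the origin is a slow-generic hyperbolic umbilic, and $U=x$ is a slow chart of every order. For $\delta\neq0$, however, there is no $C^2$ fast foliation. The cause is the drift at Hopf points known from \cite{FLA}.

To see this, take $z\in S$ near $0$ with $y=0$ and $x_3x_4<0$. The restriction $J$ of $Dh(z)$ to the plane $E_z$ has nonzero imaginary eigenvalues. If $DU\,h=0$, then $DU(z)$ vanishes on $E_z$, and the terms of second order in $\zeta\in E_z$ give
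\[
D^2U(z)(\zeta,J\zeta)+\delta|J\zeta|^2\partial_{x_1}U(z)=0 .
\]
The first term has mean zero on a periodic orbit of $\zeta'=J\zeta$. Hence $\partial_{x_1}U(z)=0$, and $DU(z)$ has rank at most three. Our test thus classifies singularities of systems that have no standard form.

\medskip\noindent\textbf{Nonzero torsion.} If $\sigma\ne0$, there is no slow chart of order two and no $C^1$ fast foliation. For $\sigma_1\sigma_2\neq-4$ this is an open condition. Let $\tilde h$ be $C^2$-close to \eqref{eq:twisted} and vanish on the zero set $\tilde S$ of its two $y$-components $\tilde f$. Put $\tilde N=(\partial_{x_1}\tilde h,\partial_{x_2}\tilde h)$. The map $D\tilde f\,\tilde N:\tilde S\to\R^{2\times2}$ is $C^1$-close to a local diffeomorphism that vanishes at $0$. So it has a zero near $0$, and the torsion there is nonzero by continuity.

Such points carry a continuous invariant. The first step in the proof of Theorem \ref{thm:umbilic} shows that $\beta$ represents the coordinate-free bilinear map $(v,\kappa)\mapsto D_v(\kappa^E-\kappa^S)$, with values in $\R^n/(T_{z_0}S+E_{z_0})$. Form the discriminant $\Delta_{\rm sym}$ from its symmetric part on $K_{z_0}\times K_{z_0}$. A change of bases multiplies $\Delta$ and $\Delta_{\rm sym}$ by the same factor. For \eqref{eq:twisted} their ratio is $1+\sigma_1\sigma_2$, whereas it equals $1$ at every umbilic of a standard system.

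\subsection{Two fast foliations with different contact classes}

We show that the grading in Theorem \ref{thm:main}(b) cannot be dropped, even for true fast foliations. We use a function that does not lie in its Jacobian ideal; by Saito's theorem \cite{Sai}, every isolated singularity that is not weighted homogeneous in any coordinates has this property. Let
\[
P=y_1^5+y_2^5+y_1^3y_2^3,\qquad P_i=\partial_{y_i}P,\qquad \mathcal H=P-x_1y_1-x_2y_2,
\]
and consider on $\R^3\times\R^3$ the layer problem
\[
x'=0,\qquad y_1'=P_2-x_2,\qquad y_2'=x_1-P_1,\qquad y_3'=x_3-y_3^7 .
\]
Assumption \ref{ass} holds, and $y$ is a coordinate system on $S$. The function $\mathcal H$ is conserved. Hence both $U=x$ and $\tilde U=(x_1,x_2,x_3+\mathcal H)$ are fast foliations at the origin.

Since $y_1P_1+y_2P_2=5P+y_1^3y_2^3$, their contact ideals are
\[
I_U=(P_1,\,P_2,\,y_3^7),\qquad I_{\tilde U}=\big(P_1,\,P_2,\,y_3^7-\tfrac15y_1^3y_2^3\big).
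\]
The first has finite codimension, because $P_1$ and $P_2$ have initial forms $5y_1^4$ and $5y_2^4$. Consider the linear functional
\[
g\mapsto5[y_1^3y_2^3]g-3[y_1^5]g-3[y_2^5]g,
\]
where brackets denote Taylor coefficients. It vanishes on $\m^7$ and on every multiple of $P_1=5y_1^4+3y_1^2y_2^3$ and of $P_2=5y_2^4+3y_1^3y_2^2$. It does not vanish on $y_1^3y_2^3$. So $I_U+\m^7$ is strictly contained in $I_{\tilde U}+\m^7$. The two contact algebras therefore have different dimensions modulo the seventh powers of their maximal ideals, and they are not isomorphic.

Thus, outside the graded case, the contact class is in general not a property of the vector field at all. The contact order still is, by Theorem \ref{thm:main}(a).

\section{Concluding remarks}\label{sec:conclusion}

For graded singularities of any rank drop, the contact class and the versality of the slow unfolding are determined by $S$ and the fast bundle along $S$. Corollary \ref{cor:test} computes them from a finite jet of $h$. For rank drop one this requires no hypothesis beyond Assumption \ref{ass}. For larger rank drops it requires a slow chart. One exists whenever the system has a local standard form, whether or not that form is known, but Section \ref{sec:twisted} shows that existence can fail robustly.

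Three questions remain. We have shown that torsion is the only obstruction to slow charts at generic umbilics, and we do not know whether this holds at every slow-generic singularity. We have not classified the points with nonzero torsion; any smooth classification must include the modulus found above. Finally, our results concern the singular limit. It would be interesting to know how the torsion affects passage through an umbilic for $\eps>0$, in comparison with the standard case \cite{JKS}.

\appendix
\section{Appendix}

We use the following standard facts.

\begin{enumerate}[(F1)]
\item (Nakayama's lemma.) Let $I\subset\m$ be a finitely generated ideal of $\E$. Adding elements of $\m I$ to a set of generators of $I$ gives another set of generators. If $\m^d\subset I+\m^{d+1}$, then $\m^d\subset I$. If $I$ has codimension $\mu$, then $\m^\mu\subset I$.

\item Two pairs of submanifold germs of $\R^n$, with the same dimensions, are diffeomorphic if and only if their contact maps are contact equivalent \cite{Mon}. Two map germs with the same source and target dimensions and finite-dimensional local algebras are contact equivalent if and only if these algebras are isomorphic \cite{M4}.

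\item Let $\phi,g:(\C^k,0)\to(\C^k,0)$ be holomorphic, with $|g|<|\phi|$ on a punctured neighbourhood of $0$. Then the local algebras of $\phi$ and $\phi+g$ have the same finite dimension. This follows from the equality of multiplicity and local degree \cite[\S5]{AGV}.

\item If the local algebra $Q$ of a germ $(\R^k,0)\to(\R^k,0)$ is finite-dimensional, there is a linear form $\ell$ on $Q$ such that the pairing $(a,b)\mapsto\ell(ab)$ is nondegenerate \cite[\S5]{AGV}.

\item A germ $\psi:(\R^k,0)\to(\R^k,0)$ is stable if and only if it satisfies condition (iii) of Lemma \ref{lem:versal} \cite{M4}. For $k\le8$, the local algebra of a stable germ is finite-dimensional and is defined by weighted homogeneous polynomials with positive weights. This is part of Mather's classification in the nice dimensions \cite{M6,MNB}. We use it only in Corollary \ref{cor:eight}.
\end{enumerate}

\begin{thebibliography}{99}\small
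\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of Differentiable Maps, Vol.~I}, Birkh\"auser, 1985.
\bibitem{BKK} H.~W. Broer, T.~J. Kaper and M. Krupa, Geometric desingularization of a cusp singularity in slow-fast systems with applications to Zeeman's examples, \emph{J. Dynam. Differential Equations} 25 (2013).
\bibitem{Fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979).
\bibitem{FLA} B. Fiedler, S. Liebscher and J.~C. Alexander, Generic Hopf bifurcation from lines of equilibria without parameters I, \emph{J. Differential Equations} 167 (2000).
\bibitem{GW} A. Goeke and S. Walcher, A constructive approach to quasi-steady state reductions, \emph{J. Math. Chem.} 52 (2014).
\bibitem{Ish} G. Ishikawa, Recognition problem of frontal singularities, arXiv:1808.09594.
\bibitem{JKS} H. Jard\'on-Kojakhmetov, C. Kuehn and M. Steinert, The hyperbolic umbilic singularity in fast-slow systems, \emph{Nonlinearity} 37 (2024).
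\bibitem{JP} M.~R. Jeffrey and P.~C.~C.~R. Pereira, A catastrophe theory of vector fields, arXiv:2612.00521.
\bibitem{KS} M. Krupa and P. Szmolyan, Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions, \emph{SIAM J. Math. Anal.} 33 (2001).
\bibitem{Kuz} Yu.~A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.
\bibitem{Lie} S. Liebscher, \emph{Bifurcation without Parameters}, Lecture Notes in Math. 2117, Springer, 2015.
\bibitem{LMW} I. Lizarraga, R. Marangell and M. Wechselberger, Contact singularities in nonstandard slow-fast dynamical systems, arXiv:2004.01825 (2020). Our references and comparisons are to this preprint.
\bibitem{Mal} B. Malgrange, Frobenius avec singularit\'es 2. Le cas g\'en\'eral, \emph{Invent. Math.} 39 (1977).
\bibitem{M4} J.~N. Mather, Stability of $C^\infty$ mappings IV: Classification of stable germs by $\R$-algebras, \emph{Publ. Math. IH\'ES} 37 (1969).
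\bibitem{M6} J.~N. Mather, Stability of $C^\infty$ mappings VI: The nice dimensions, Lecture Notes in Math. 192, Springer, 1971.
\bibitem{MNB} D. Mond and J.~J. Nu\~no-Ballesteros, \emph{Singularities of Mappings}, Springer, 2020.
\bibitem{Mon} J.~A. Montaldi, On contact between submanifolds, \emph{Michigan Math. J.} 33 (1986).
\bibitem{Rei} H.-J. Reiffen, Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen, \emph{Math. Z.} 101 (1967).
\bibitem{Sai} K. Saito, Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen, \emph{Invent. Math.} 14 (1971).
\bibitem{ST} K. Saji and A. Tsuchida, A note on singular points of bundle homomorphisms from a tangent distribution into a vector bundle of the same rank, arXiv:1706.05777.
\bibitem{SUY1} K. Saji, M. Umehara and K. Yamada, $A_k$ singularities of wave fronts, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009).
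\bibitem{SUY2} K. Saji, M. Umehara and K. Yamada, An index formula for a bundle homomorphism of the tangent bundle into a vector bundle of the same rank, and its applications, \emph{J. Math. Soc. Japan} 69 (2017).
\bibitem{SZ} J. Sotomayor and M. Zhitomirskii, Impasse singularities of differential systems of the form $A(x)x'=F(x)$, \emph{J. Differential Equations} 169 (2001).
\bibitem{Tak} F. Takens, Constrained equations; a study of implicit differential equations and their discontinuous solutions, Lecture Notes in Math. 525, Springer, 1976.
\bibitem{Wec} M. Wechselberger, \emph{Geometric Singular Perturbation Theory Beyond the Standard Form}, Springer, 2020.
\end{thebibliography}

\end{document}
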